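# Motion of a Rigid Body in a Lorentz Gas: Persistence of Memory Effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a convex body that moves by Newton's law through an infinite gas whose molecules are scattered by obstacles in thermal motion. The gas obeys the linear Boltzmann equation, with diffuse reflection at the body. In the special Lorentz gas of Tsuji and Aoki, where the obstacles absorb and emit molecules, the body comes to rest exponentially fast. We show that this loss of memory fails once the number of molecules is conserved. For every initial velocity $V_0$ and every dimension $d\ge2$, the velocity $V(t)$ is such that $t^{(d+2)/2}V(t)$ has a limit, which we compute. For a flat plate of mass $M$ among Maxwellian obstacles, the limit is $-\frac12DMV_0(4\pi D)^{-d/2}$, where $D$ is the diffusivity of the gas. This holds whatever the shape of the plate and however large $V_0$ is. The decay is slower than in a gas without obstacles.

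## 1 Introduction

A body moving through a gas disturbs it, and part of the disturbance later returns to the body. The drag therefore depends on the whole history of the motion. This *memory effect* decides how the body comes to rest: a linear friction law would stop it exponentially fast, while memory can leave an algebraic tail.

In a free molecular flow, the memory is carried by recollisions. Caprino, Marchioro and Pulvirenti [6] and Caprino, Cavallaro and Marchioro [5] proved that a specularly reflecting body in $\mathbb R^d$, started near its terminal velocity, approaches it like $t^{-(d+2)}$. For diffuse reflection the corresponding rate is $t^{-(d+1)}$ [2, 9, 14].

Tsuji and Aoki [14] asked what remains of this effect when the molecules interact with obstacles dispersed in the gas. In their *special Lorentz gas*, the obstacles absorb molecules and emit new ones, at a rate independent of the state of the gas. Their computations showed a much faster decay. Koike [13] proved this for small initial velocities: the decay is exponential if the obstacles are in thermal motion, and like $t^{-5}$ if they are at rest. These results suggest that interaction with obstacles erases memory.

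The special model, however, does not conserve the number of molecules. Is the memory still lost if the obstacles only *scatter* the molecules?

We prove that it is not. Scattering creates a slower tail, of order $t^{-(d+2)/2}$. We obtain its exact coefficient for arbitrary initial velocity, for any convex body, and for a class of scattering laws that includes hard spheres. In the simplest case the result is the closed formula
$$V(t)\sim-\frac{DMV_0}{2t\,(4\pi Dt)^{d/2}}.$$

The same exponent was predicted by Ernst and Weyland [11] for a different quantity, the velocity autocorrelation of one molecule among fixed scatterers. Their explanation also rests on the diffusive mode. For gases with intermolecular collisions, Tsuji and Aoki [15] observed an algebraic tail numerically. Chang, Duan and Liu [8] recently proved exponential relaxation, near equilibrium, for a piston closing a bounded interval of Boltzmann gas. We know of no earlier result on the motion of a body in a Lorentz gas that conserves mass.

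The proof uses several known tools: the Darrozès–Guiraud inequality [7], the low-frequency eigenfunctions of Ellis and Pinsky [10], Ukai's estimate of non-grazing traces [16], and space-time inequalities in $H^{-1}$ as in [1]. The main step is to split the gas into a long diffusive wave and an exponentially damped remainder. The two parts interact only through the surface of the body, and the feedback between them is a contraction. The splitting needs no derivatives of the solution and no smallness of the gas perturbation.

Section 2 formulates the problem. The main theorem is stated in Section 3 and proved in Section 4. Section 5 discusses it and treats a body attached to a spring.

## 2 Motion of a Rigid Body in a Lorentz Gas

Let $d\ge2$. At time $t$ the body occupies $X(t)+B$. Here $B\subset\mathbb R^d$ is a compact convex set of dimension $d$, or of dimension $d-1$, in which case we call it a *plate*. The body has mass $M>0$ and translates with velocity $V=dX/dt$, starting from $X(0)=0$.

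Put $\Omega=\mathbb R^d\setminus B$. Let $\Gamma$ be its boundary, with both faces of a plate counted, and let $n$ be the unit normal pointing into $\Omega$. Then
$$\int_\Gamma n\,dS=0,\qquad \int_\Gamma y\otimes n\,dS=|B|\,\mathrm{Id}.\tag{1}$$

We use the position $y=x-X(t)$ relative to the body and the molecular velocity $v$ in the laboratory frame, and write $w=v-V(t)$. Let $\mu(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$, and write the distribution function as $f=\mu(1+h)$. The gas is initially in equilibrium and obeys
$$\partial_th+w\cdot\nabla_yh=\mathcal Lh\quad\text{in }\Omega,\qquad h|_{t=0}=0,\tag{2}$$
$$\mathcal Lh(v)=\int k(v,v_*)\{h(v_*)-h(v)\}\mu(v_*)\,dv_*=:Kh-\nu h .$$
This is the linear Boltzmann equation for $f$. No linearization is involved.

Let $\langle a,b\rangle=\int ab\,\mu\,dv$, with no complex conjugation. Put $\Pi a=\langle a,1\rangle$ and $a^\perp=a-\Pi a$. Let $|a|_m$ and $|a|_\nu$ be the $L^2(\mu)$ norms of $(1+|v|)^ma$ and $\nu^{1/2}a$. The kernel $k\ge0$ is symmetric and invariant under $O(d)$. We assume, with positive constants:

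- **(K1)** $\nu_0\le\nu(v)\le\nu_1(1+|v|)$ and $|\mathcal Lv|\le C(1+|v|)^2$;
- **(K2)** $-\langle\mathcal La,a\rangle\ge c_0|a^\perp|_\nu^2$ for real $a$;
- **(K3)** $|Ka|_{m+1}\le C|a|_m$ for $m=0,1$.

These conditions hold for the relaxation model $k=\text{const}$. They hold for $k=\nu(v)\nu(v_*)/\Pi\nu$ with a radial $\nu$ as in (K1), which is the mass-conserving version of the special Lorentz gas with moving obstacles. For $d=3$, Grad's estimates (see [7]) give them for obstacles of the same mass as the molecules, interacting as hard spheres or as cutoff Maxwell molecules.

The body reflects molecules diffusely:
$$f=(1+J)\,\mu(v-V)\ \text{ for }w\cdot n>0,\qquad\int(w\cdot n)f\,dv=0\quad\text{on }\Gamma.\tag{3}$$
The second condition determines $J=J(t,y)$. In terms of $h$, condition (3) reads
$$h=J+V\cdot v+r\ \text{ for }w\cdot n>0,\qquad\int(w\cdot n)h\,\mu\,dv=V\cdot n,\tag{4}$$
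where $r=(1+J)e^{V\cdot v-|V|^2/2}-1-J-V\cdot v$.

We denote the flux through the surface by
$$[a]=\int_\Gamma\int(w\cdot n)\,a\,\mu\,dv\,dS.$$
By (1), $[a]=0$ if $a$ does not depend on $y$. Newton's equation is
$$M\frac{dV}{dt}=-[vh],\qquad V(0)=V_0.\tag{5}$$

Let $\|\cdot\|$ be the norm of $L^2(\Omega\times\mathbb R^d;dy\,\mu\,dv)$. Let $\|\cdot\|_\nu$ be the same norm with the weight $\nu$, defining the space $L^2_\nu$, and let $\|\cdot\|_Q$ be the norm restricted to $y\in Q$. On the boundary, put
$$\|h\|_\pm^2=\int_\Gamma\int_{\pm w\cdot n>0}|w\cdot n|\,h^2\mu\,dv\,dS,\qquad\|h\|_\Gamma^2=\|h\|_+^2+\|h\|_-^2 .$$

A *solution* is a pair $(h,V)$ satisfying (2), (4) and (5), with $V\in H^1_{\rm loc}$, $h\ge-1$, $h$ continuous in time in $L^2$, and $\|h\|_\nu$ and $\|h\|_\Gamma$ locally square integrable in time. Such an $h$ is absolutely continuous along almost every free path. Traces, the chain rule and Green's formula follow by integration along these paths; see [3].

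By the *linear system* we mean the equations in (2), (4) and (5) with $w$ replaced by $v$ and $r$ by $0$, without initial conditions.

## 3 Theorem on the Long Time Behavior

Let $\chi$ be the vector-valued solution of $-\mathcal L\chi=v$, $\Pi\chi=0$. It is odd, and $\langle v_i,\chi_j\rangle=D\delta_{ij}$ with $D>0$. We call the obstacles *Maxwellian* if $\chi=Dv$. This is the case for the relaxation model and for Maxwell molecules.

The first lemma describes the diffusive mode of the gas.

**Lemma 1.** *There is $\delta_0>0$ such that, for $|\xi|\le\delta_0$, the equation $(\mathcal L-i\xi\cdot v)\varphi_\xi=\lambda(\xi)\varphi_\xi$ has a solution depending continuously on $\xi$, with the following properties. The eigenvalue $\lambda$ is real and even, $\Pi\varphi_\xi=1$, $\varphi_{-\xi}=\overline{\varphi_\xi}$, and*
$$\lambda(\xi)=-D|\xi|^2+O(|\xi|^3)\le-\tfrac12D|\xi|^2,\qquad|\varphi_\xi-1+i\xi\cdot\chi|_1\le C|\xi|^2.$$

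Call a function $\psi(y,v)$ *decaying* if
$$\psi=g+\int_{|\xi|\le\delta_0}a(\xi)\,e^{i\xi\cdot y}\varphi_\xi\,d\xi,\qquad g\in L^2_\nu,\quad|a(\xi)|\le C/|\xi|.$$
The second lemma describes the response of the gas to slow uniform motion of the body.

**Lemma 2.** *For each $U\in\mathbb R^d$ there is a unique decaying solution $\psi_U$ of $v\cdot\nabla\psi=\mathcal L\psi$ in $\Omega$ that has $\|\psi\|_\Gamma<\infty$ and satisfies the boundary condition of the linear system with velocity $U$. Define the drag matrix $\mathsf Z$ and the dipole matrix $\mathsf A$ by*
$$\mathsf ZU=[v\psi_U],\qquad\mathsf AU=[(y+\chi)\psi_U].$$
*Then $\mathsf Z$ is symmetric and positive definite, and*
$$U\cdot\mathsf AU\ge(|B|-\theta|\Gamma|)|U|^2+\frac D2\,U\cdot\mathsf ZU,\qquad\theta=\frac1D\int|v|\,|\chi-Dv|^2\mu\,dv.\tag{6}$$
*For Maxwellian obstacles, $\mathsf A=|B|\,\mathrm{Id}+D\mathsf Z$.*

Put $c_D=\{2D(4\pi D)^{d/2}\}^{-1}$. Our main result is the following.

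**Theorem 1.** *For every $V_0\in\mathbb R^d$ there is a solution on $[0,\infty)$. For every such solution, the final position $X_\infty=\lim X(t)$ and the vector $p=\int_0^\infty[(y+\chi)h]\,dt$ exist, and*
$$\lim_{t\to\infty}t^{(d+2)/2}\,V(t)=-c_D\,\mathsf Z^{-1}\mathsf A^{T}p.\tag{7}$$
*Moreover:*

*(a) $p=M\mathsf A\mathsf Z^{-1}V_0+o(|V_0|)$ as $V_0\to0$.*

*(b) For Maxwellian obstacles and every $V_0$, we have $p=DMV_0+|B|X_\infty$. In particular, for a plate,*
$$\lim_{t\to\infty}t^{(d+2)/2}\,V(t)=-\frac{DMV_0}{2(4\pi D)^{d/2}}.\tag{8}$$

**Remark 1.**

(i) The problem is nonlinear, yet the limit (8) is exactly linear in $V_0$. It does not depend on the size or shape of the plate. For $d=2$ it equals $-MV_0/(8\pi)$ and does not even depend on the scattering rate.

(ii) By (6), $\mathsf A$ is invertible if $|B|\ge\theta|\Gamma|$. This covers every body when the obstacles are Maxwellian. Replacing $k$ by $k/\kappa$ multiplies $\theta$ by the Knudsen number $\kappa$. So it also covers every kernel and every body with interior, once $\kappa$ is small enough.

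(iii) If $\mathsf A$ is invertible and $V_0\ne0$ is small, then (a) shows that the limit (7) has negative scalar product with $V_0$. The rate is then sharp, and the body ends its motion by moving backwards. For Maxwellian obstacles, $|B|>0$ and arbitrary $V_0$, the limit can vanish only if the body stops at the point $-DMV_0/|B|$, behind its starting position.

(iv) We do not prove uniqueness; see [12] for the free molecular case. As in [5, 6, 13], the asymptotic statement applies to every solution.

## 4 Proof of Theorem 1

Existence is proved in Appendix A. In Section 4.1, entropy shows that $V(t)\to0$, without a rate. Section 4.2 separates the long diffusive wave from the rest of the gas, and Section 4.3 gives an energy estimate for the rest. These are combined in Section 4.4 to bound the decay. Section 4.5 solves the stationary problem, and Section 4.6 identifies the limit.

We first record a trace estimate.

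**Lemma 3.** *Let $h$ solve the equation in (2) on $[t_0,t_1]$, and let $\varepsilon,\tau\in(0,1]$. Suppose that $V$ oscillates by at most $\varepsilon/2$ on every interval of length $\tau$. Put $N_\pm=\{\pm w\cdot n\ge\varepsilon,\ |v|\le2/\varepsilon\}$. Then*
$$\int_{t_0+\tau}^{t_1}\|1_{N_-}h\|_\Gamma^2\,dt+\int_{t_0}^{t_1-\tau}\|1_{N_+}h\|_\Gamma^2\,dt\le C_{\varepsilon,\tau}\int_{t_0}^{t_1}\|h\|_Q^2\,dt,$$
*where $Q$ is the part of $\Omega$ within distance $\tau(2/\varepsilon+\sup|V|)$ of $B$.*

*Proof.* Consider a free path that reaches $N_-$ at time $t$. During $[t-\tau,t)$ it stays strictly outside the supporting half-space of $B$ at the point of impact, and hence in $Q$. These pieces of paths are disjoint, and the flux measure times $d\tau$ is the volume they sweep.

On each piece, the square of the boundary value is at most $2\tau^{-1}\int h^2+2\tau\int|\mathcal Lh|^2$. Since $1_{|v|\le2/\varepsilon}\mathcal L$ is bounded on $L^2(\mu)$, integration gives the first estimate. For $N_+$, follow the paths forward. ∎

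### 4.1 Entropy and the Approach to Rest

**Proposition 1.** *Every solution on $[0,T)$ satisfies $|V|\le|V_0|$, and $V$ has a modulus of continuity independent of $T$. If $T=\infty$, then $V(t)\to0$.*

*Proof.* Put $F=1+h$, $\mu_V=\mu(\cdot-V)$ and $\Phi(F)=F\log F-F+1\le h^2$. Let
$$H=\int_\Omega\Pi\Phi(F)\,dy,\qquad\mathcal D_0=-\int_\Omega\langle\mathcal L\sqrt F,\sqrt F\rangle\,dy.$$
By (1), (3) and (5),
$$[\Phi(F)]+MV\cdot V'=[F\log(f/\mu_V)]\le0.$$
The last step is Jensen's inequality: the value $1+J$ of $f/\mu_V$ for $w\cdot n>0$ is its mean over $w\cdot n<0$, with weight proportional to $|w\cdot n|\mu_V$.

Apply the chain rule to $\Phi(F+\varepsilon)$ minus its tangent line at $F=1$, and let $\varepsilon\to0$. Since $(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$, we obtain
$$H(t)+\frac M2|V(t)|^2+4\int_0^t\mathcal D_0\le\frac M2|V_0|^2.\tag{9}$$

Young's inequality $Fz\le\Phi(F)+e^z-1$ gives, for $A\subset\Omega$ and $a\ge1$,
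$$\int_A\langle1+|v|^2,F\rangle\,dy\le C(H+|A|),\qquad\int_A\langle|v|,F\rangle\,dy\le H/a+C_a|A|.\tag{10}$$
Let $\zeta$ be a cutoff equal to $1$ near $B$ and supported within distance $\varepsilon$ of $B$. Testing (2) with $\zeta v$ and using (5),
$$\frac d{dt}\Big(MV+\int_\Omega\zeta\langle v,h\rangle\,dy\Big)=\int_\Omega\big\langle(w\cdot\nabla\zeta)v+\zeta\mathcal Lv,\,h\big\rangle\,dy .$$
By (10) and (K1), the right side is bounded by $C_\varepsilon$. The integral on the left tends to $0$ with $\varepsilon$, uniformly in $t$. This gives the modulus of continuity.

Now let $t_j\to\infty$, and shift time by $t_j$. Along a subsequence, $V_j\to W$ uniformly on $[-1,1]$. By (9), $F_j$ converges weakly in $L^1$, on bounded sets of $y$, to a limit of finite entropy. Also $\int_{-1}^1\mathcal D_0\to0$, so the limit is independent of $v$ by (K2). For bounded $b(v)$, the Cauchy–Schwarz inequality gives
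$$|\langle b,\mathcal LF\rangle|\le C_b\,\big(-\langle\mathcal L\sqrt F,\sqrt F\rangle\big)^{1/2}\langle\nu,F\rangle^{1/2}.$$
Thus the limit solves the free transport equation for every $v$, and it is constant. Its entropy is finite, so the constant is $1$.

Choose $y_0\in\Gamma$ at which $n$ is continuous. Let $b(v)\ge0$ be smooth and compactly supported in the half-space $(v-W(0))\cdot n(y_0)>0$. Let $a(t,y)\ge0$ be supported near $(0,y_0)$, on one side only if $B$ is a plate. Testing (2) with $ab$ gives
$$\int dt\int_\Gamma\int(w\cdot n)\,ab\,\{(1+J_j)\mu_{V_j}-\mu\}\,dv\,dS\to0 .$$
Recall that $1+J_j\ge0$. Use this relation for two functions $b$, let $j\to\infty$, and then shrink the support of $a$. It follows that the ratio
$$\int b\,(v-W(0))\cdot n(y_0)\,\mu_{W(0)}\,dv\Big/\int b\,(v-W(0))\cdot n(y_0)\,\mu\,dv$$
does not depend on $b$. Hence $\mu_{W(0)}/\mu$ is constant on a half-space, and $W(0)=0$. ∎

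### 4.2 The Diffusive Wave

*Proof of Lemma 1.* For small real $\lambda$, put $A=-\mathcal L+\Pi+i\xi\cdot v+\lambda$. This is a bounded perturbation of multiplication by $\nu+i\xi\cdot v+\lambda$. Its real part is uniformly positive by (K2), so it is invertible on $L^2(\mu)$.

If $Aa=b$, then pointwise $|a|\le C(|Ka|+|\Pi a|+|b|)$. By (K3), $A^{-1}$ is therefore bounded for $|\cdot|_m$, $m=0,1,2$. In particular $|\chi|_2<\infty$.

Let $\varphi=A^{-1}1$. It is the required eigenfunction precisely when $\Pi\varphi=1$. We have
$$A(1-i\xi\cdot\chi)=1+b,\qquad b=\lambda+(\xi\cdot v)(\xi\cdot\chi)-i\lambda\,\xi\cdot\chi.$$
Hence $|\varphi-1+i\xi\cdot\chi|_1\le C(|\lambda|+|\xi|^2)$. Since $A$ is symmetric for $\langle\cdot,\cdot\rangle$,
$$\Pi\varphi-1=-\langle b,\varphi\rangle=-\lambda-D|\xi|^2+O\big((|\lambda|+|\xi|)(|\lambda|+|\xi|^2)\big).$$
This quantity is real, because $\overline{\varphi(v)}=\varphi(-v)$. Its derivative in $\lambda$ is $-\langle\varphi,\varphi\rangle$, which is close to $-1$. So it has a unique small zero $\lambda(\xi)$, and this zero has the stated properties. ∎

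Let $0<\delta\le\delta_0$. In what follows, $c$ and $C$ are independent of $\delta$. They are also independent of the solution when $|V|\le1$ at the times involved. Put
$$s(t)=\|h(t)\|_\Gamma+|V(t)|.$$

Extend $h$ by zero to $B$. It then solves the equation in (2) on $\mathbb R^d$, with the source $(w\cdot n)h\,dS$ on $\Gamma$. Split it as $h=\ell+g$, where in Fourier variables
$$\hat\ell=1_{|\xi|\le\delta}\,\frac{\langle\hat h,\varphi_\xi\rangle}{\langle\varphi_\xi,\varphi_\xi\rangle}\,\varphi_\xi .$$
The source acts on the diffusive mode through $\sigma(t,\xi)=[e^{-i\xi\cdot y}\varphi_\xi h]$. By (1) and (4), $[h]=0$. Lemma 1 therefore gives
$$\sigma=-i\xi\cdot q+O(|\xi|^2s),\qquad q(t)=[(y+\chi)h]=|B|V+[\chi h]=O(s).\tag{11}$$

Testing the equation with $\varphi_\xi$ yields
$$\ell(t,y)=\int_0^t\int_{|\xi|\le\delta}e^{\lambda(\xi)(t-\tau)+i\xi\cdot(y+X(t)-X(\tau))}\frac{\sigma(\tau,\xi)\,\varphi_\xi}{\langle\varphi_\xi,\varphi_\xi\rangle}\,\frac{d\xi}{(2\pi)^d}\,d\tau.\tag{12}$$
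The remainder satisfies
$$(\partial_t+w\cdot\nabla-\mathcal L)g=-\Sigma\ \text{ in }\Omega,\qquad g=-\ell\ \text{ in }B,\qquad\langle\hat g,\varphi_\xi\rangle=0\ \text{ for }|\xi|\le\delta,\tag{13}$$
where $\hat\Sigma=1_{|\xi|\le\delta}\,\sigma\varphi_\xi/\langle\varphi_\xi,\varphi_\xi\rangle$. By (11),
$$\|\Sigma\|\le C\delta^{(d+2)/2}s.$$

Fix a large $R$, depending only on $B$. Put $Q_0=\Omega\cap\{|y|<R\}$ and $l(t)=\sup_{|y|\le R}|\ell(t,y)|_1$.

**Lemma 4.** *With $\kappa_i(t)=\delta^{d+i}(1+\delta^2t)^{-(d+i)/2}$,*
$$l(t)\le C\int_0^t\min\big\{\kappa_1(t-\tau),\ (1+|X(t)-X(\tau)|)\,\kappa_2(t-\tau)\big\}\,s(\tau)\,d\tau.$$

*Proof.* We have $\int_{|\xi|\le\delta}|\xi|^ie^{\lambda(\xi)t}d\xi\le C\kappa_i(t)$. The first bound follows from $|\sigma|\le C|\xi|s$. For the second, write the integrand of (12) as
$$e^{\lambda(\xi)(t-\tau)}\big\{-i\xi\cdot q(\tau)+O\big(|\xi|^2(1+|X(t)-X(\tau)|)\,s(\tau)\big)\big\}.$$
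The first term is odd in $\xi$ and integrates to zero. ∎

### 4.3 Energy Estimate for the Remainder

Put $E=\frac12\|g\|^2+\frac M2|V|^2$.

**Proposition 2.** *If $\delta$ is small and $|V|\le\delta$ on $I=[m,m+1]$, then*
$$(1+c\delta^2)E(m+1)+c\,\delta^{1/4}\int_Is^2\,dt\le E(m)+C\delta^{-1/4}\sup_Il^2.\tag{14}$$
*The same holds for a solution of the linear system with a splitting that satisfies (13), with no restriction on $V$.*

*Proof.* We treat the nonlinear system. In the linear case the terms with an extra factor $V$ are absent.

*Step 1: the energy identity.* Put $u=h-V\cdot v$ on $\Gamma$. By (4), $\int(w\cdot n)u\,\mu\,dv=0$ at each point of $\Gamma$, and $u-J=r$ for $w\cdot n>0$. Also $\|J\|_{L^2(\Gamma)}\le Cs$ and $\|r\|_+\le C|V|s$. Hence
$$\tfrac12[h^2]-V\cdot[vh]=\tfrac12[u^2]=-\tfrac12\|u-J\|_-^2+\tfrac12\|r\|_+^2+\tfrac12\int_\Gamma J^2\,V\cdot n\,dS.\tag{15}$$
Put $\mathcal D=c_0\|g^\perp\|_\nu^2+\frac12\|u-J\|_-^2$. We have $|[g^2]-[h^2]|\le Cl(s+l)$. Green's formula for (13), together with (5), gives
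$$E'+\mathcal D\le C\delta^{(d+2)/2}s\,\|g\|+Cl(s+l)+C\delta s^2.\tag{16}$$
Write $\bar{\mathcal D}=\int_I\mathcal D$, $\bar s^2=\int_Is^2$, $\bar l=\sup_Il$ and $P^2=\bar{\mathcal D}+\delta^{d+2}\bar s^2$.

*Step 2: the density.* Let $\rho=\Pi g$. Testing (13) with $1$ and $v$ gives, in $\Omega$,
$$\partial_t\rho=\nabla\cdot(V\rho-\langle v,g^\perp\rangle)-\Pi\Sigma,$$
$$\nabla\rho=-\partial_t\langle v,g^\perp\rangle-\nabla\cdot\langle w\otimes v,g^\perp\rangle+\langle\mathcal Lv,g^\perp\rangle-\langle v,\Sigma\rangle.$$

We use Nečas's inequality [4, Chapter IV]: on a bounded Lipschitz domain, the $L^2$ distance of a function from its mean is bounded by a constant times the $H^{-1}$ norm of its gradient. Apply it on $I\times Q$, with $Q\subset\Omega$ a bounded Lipschitz domain, and let $\rho_Q$ be the mean of $\rho$ there. The term $\nabla\cdot(V(\rho-\rho_Q))$ is absorbed, since $|V|\le\delta$. Thus
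$$\int_I\|\rho-\rho_Q\|_Q^2\le C_Q\int_I\big(\|g^\perp\|_Q^2+\|\Sigma\|_Q^2\big).$$
This extends to connected finite unions of Lipschitz domains. So it holds for $Q_0$ also when $B$ is a plate.

Cover $\mathbb R^d$ by $\{|y|<R\}$ and a lattice of congruent balls that do not meet $B$. Glue the corresponding means with a regular partition of unity, and call the result $\rho_1(y)$. It equals the constant $\rho_0=\rho_{Q_0}$ near $B$. Comparing the means on overlapping sets,
$$\|\nabla\rho_1\|_{L^2(\mathbb R^d)}^2+\int_I\|\rho-\rho_1\|^2\le CP^2.$$

Let $\rho_1^<$ be the part of $\rho_1$ with frequencies $|\xi|\le\delta$. For these frequencies, (13) gives $|\hat\rho|\le C|\hat g^\perp|_0$. Since $g=-\ell$ in $B$,
$$\|\rho_1^<\|_{L^2}\le C(P+\bar l+|\rho_0|).$$
Next pair $\rho_1$ with a fixed bump function supported where $\rho_1=\rho_0$. For $d\ge2$ we have $\int_{\delta<|\xi|<1}|\xi|^{-2}d\xi\le C\delta^{-1/4}$, so
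$$|\rho_0|\le C\delta^{d/2}\|\rho_1^<\|_{L^2}+C\delta^{-1/8}\|\nabla\rho_1\|_{L^2}.$$
For small $\delta$, the last two bounds give $|\rho_0|\le C(\delta^{-1/8}P+\bar l)$. Also $\|\rho_1\|_{L^2}\le\|\rho_1^<\|_{L^2}+\delta^{-1}\|\nabla\rho_1\|_{L^2}$. Therefore
$$\int_I\|g\|^2\le C(\delta^{-2}P^2+\bar l^2),\qquad\int_I\|h\|_{Q_0}^2\le C(\delta^{-1/4}P^2+\bar l^2).\tag{17}$$

*Step 3: the boundary values.* Apply Lemma 3 with $\varepsilon=1$ and $\tau=1/2$. In the first half of $I$, use $J+V\cdot v=h-r$ on $N_+$. In the second half, use $J+V\cdot v=h-(u-J)$ on $N_-$.

The functions $1,v_1,\dots,v_d$ are linearly independent on these velocity sets, uniformly in $y$. So we control $\|J\|_{L^2(\Gamma)}+|V|$. Moreover $s\le C(\|J\|_{L^2(\Gamma)}+|V|+\|u-J\|_-)$. After absorbing $r$, we find
$$\bar s^2\le C\int_I\|h\|_{Q_0}^2+C\bar{\mathcal D}.$$
For small $\delta$, this and (17) imply
$$\bar s^2\le C(\delta^{-1/4}\bar{\mathcal D}+\bar l^2),\qquad\int_I\|g\|^2\le C(\delta^{-2}\bar{\mathcal D}+\bar l^2).\tag{18}$$

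*Step 4: conclusion.* By (18), the integral over $I$ of the right side of (16) is at most
$$\tfrac14\bar{\mathcal D}+C\delta^{-1/4}\bar l^2$$
for small $\delta$. Two inequalities follow:
$$E(m+1)+\tfrac34\bar{\mathcal D}\le E(m)+C\delta^{-1/4}\bar l^2,$$
$$E(m+1)\le\int_IE+\tfrac14\bar{\mathcal D}+C\delta^{-1/4}\bar l^2\le C\delta^{-2}\bar{\mathcal D}+C\delta^{-1/4}\bar l^2 .$$
Add to the first a small multiple of $\delta^2$ times the second, and a small multiple of $\delta^{1/4}$ times the first bound in (18). This gives (14). ∎

The same estimates show that
$$\sup_IE+\int_I\|g\|_\nu^2\le C_\delta\big(E(m)+\bar l^2\big).\tag{19}$$

### 4.4 Decay Estimates

Put
$$\mathcal N(t)=|V(t)|+\|g(t)\|+l(t)+\Big(\int_t^{t+1}(s^2+\|g\|_\nu^2)\Big)^{1/2}.$$

**Proposition 3.** *For a suitable fixed $\delta$, every global solution satisfies*
$$\mathcal N(t)\le C_*(1+t)^{-(d+2)/2},$$
*where $C_*$ depends on the solution. If $|V_0|\le\delta$, then also*
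$$\mathcal N(t)\le C_\delta|V_0|(1+t)^{-(d+1)/2}.$$

*Proof.* Take $N=\delta^{-2}$ to be an integer. For the block $I_j=[jN,(j+1)N]$, put
$$b_j^2=\frac1N\int_{I_j}s^2,\qquad L_j=\sup_{I_j}l,\qquad E_j=\frac{E(jN)}N.$$
By Proposition 1, there is $j_0$ such that $|V|\le\delta$ for $t\ge j_0N$. Sum (14) over a block, with the weights $(1+c\delta^2)^i$ for $0\le i<N$. For $j\ge j_0$ this gives
$$(1+c)E_{j+1}+c\,\delta^{1/4}b_j^2\le E_j+C\delta^{-1/4}L_j^2.$$
With $\varrho=(1+c)^{-1/2}<1$, iteration yields
$$b_j+E_j^{1/2}\le C\delta^{-1/8}\varrho^{\,j-j_0}E_{j_0}^{1/2}+C\delta^{-1/4}\sum_{i=j_0}^j\varrho^{\,j-i}L_i.\tag{20}$$

The first bound of Lemma 4 gives, with $\beta=(d+1)/2$,
$$L_j\le C_*(1+j-j_0)^{-\beta}+C\delta^{d-1}\sum_{i=j_0}^j(1+j-i)^{-\beta}b_i.\tag{21}$$
The first term accounts for the times before $j_0N$.

Since $\beta>1$, the convolution of $(1+j)^{-\beta}$ with itself, or with $\varrho^j$, is at most $C(1+j)^{-\beta}$. So for each $j_1$, the finite number
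$$Y=\max_{j_0\le j\le j_1}(1+j-j_0)^\beta b_j$$
satisfies $Y\le C_*+C\delta^{3/4}Y$. We fix $\delta$ so small that $C\delta^{3/4}\le1/2$, both for this $\beta$ and for $\beta=(d+2)/2$. Then $b_j$, $L_j$ and $E_j^{1/2}$ are $O(j^{-\beta})$. By (14) and (19), $\mathcal N(t)=O(t^{-\beta})$.

If $|V_0|\le\delta$, we can take $j_0=0$. Then the first term of (21) is absent and $E(0)=M|V_0|^2/2$. This proves the second assertion.

In general, we now know that $s$ is integrable, so $X(t)$ converges. Increase $j_0$ so that $|X(t)-X(\tau)|\le1$ for $t,\tau\ge j_0N$. The second bound of Lemma 4 then gives (21) with $\beta=(d+2)/2$. Repeating the argument proves the first assertion. ∎

In particular $X_\infty$ and $p=\int_0^\infty q\,dt$ exist.

Below we take weak limits of rescaled solutions along which the unscaled velocity tends to zero uniformly. On the boundary this means weak $L^2$ limits of the rescaled $|w\cdot n|^{1/2}h$ and $J$. The function $\operatorname{sgn}(w\cdot n)|w\cdot n|^{1/2}$ converges uniformly, so the fluxes converge. The terms $V\cdot\nabla h$ and $r$ carry an extra factor of the unscaled velocity, and they disappear in the weak formulation. The limits therefore satisfy the linear equation and boundary condition, with finite boundary norm.

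### 4.5 The Stationary Problem

Here $w=v$. Write $\check\psi(y,v)=\psi(y,-v)$.

**Lemma 5.** *Let $\psi$ and $\psi'$ be decaying solutions of $v\cdot\nabla\psi=\mathcal L\psi$ in $\Omega$, with finite boundary norms. Then*
$$[\psi\check\psi']=0,\qquad\tfrac12[\psi^2]=-\int_\Omega\langle\mathcal L\psi,\psi\rangle\,dy.\tag{22}$$
*If $h$ and $h'$ satisfy the linear boundary condition with velocities $U$ and $U'$, then*
$$[h\check h']=U\cdot[vh']-U'\cdot[vh].\tag{23}$$

*Proof.* Remove the frequencies $|\xi|\le\eta$ from the integral in the definition of a decaying function. The resulting $\psi_\eta$ lies in $L^2_\nu$, with norm $O(\eta^{-1/2})$. It solves the equation up to an error of norm $O(\eta^{(d+2)/2})$.

As $\eta\to0$, we have $\psi_\eta\to\psi$ in the boundary norm and $\psi_\eta^\perp\to\psi^\perp$ in $L^2_\nu$. Green's formula for $\psi_\eta$ and $\psi'_\eta$ gives (22) in the limit.

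For (23), put $u=h-U\cdot v$ and $u'=h'-U'\cdot v$. Both have zero flux at each point of $\Gamma$, and $(u-J)(\check u'-J')=0$ for almost every $v$. Hence $[u\check u']=0$. Expanding $[(u+U\cdot v)(\check u'-U'\cdot v)]$ gives (23). ∎

*Proof of Lemma 2 and of Theorem 1(a).* Let $\mathcal S$ be the vector space of pairs $(\psi,U)$ that solve the stationary problem in Lemma 2. By (15) and (22),
$$U\cdot[v\psi]=-\int_\Omega\langle\mathcal L\psi,\psi\rangle\,dy+\tfrac12\|u-J\|_-^2.\tag{24}$$
If the left side vanishes, then $\psi^\perp=0$, so $\psi$ is constant. A decaying constant is zero, and the boundary condition then forces $U=0$. Thus both maps $(\psi,U)\mapsto U$ and $(\psi,U)\mapsto[v\psi]$ are injective on $\mathcal S$.

Take global solutions with $V_0=\varepsilon_je_j$, where $\varepsilon_j\to0$ and the unit vectors $e_j$ converge to $e$. Put
$$\psi_j=\varepsilon_j^{-1}\int_0^\infty h\,dt,\qquad U_j=\varepsilon_j^{-1}X_\infty.$$
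By the second bound of Proposition 3, the vectors $U_j$ are bounded, and the contribution of $g$ to $\psi_j$ is bounded in $L^2_\nu$. By (12), the contribution of $\ell$ has amplitude
$$|a(\xi)|\le\frac{C|\xi|}{|\lambda(\xi)|}\,\varepsilon_j^{-1}\int_0^\infty s\,dt\le\frac C{|\xi|}.$$

Integrate (2), (4) and (5) over $t\ge0$ and take a weakly convergent subsequence. Since $h$ vanishes at $t=0$ and tends to zero locally as $t\to\infty$, we obtain $(\psi,U)\in\mathcal S$ with
$$[v\psi]=Me,\qquad[(y+\chi)\psi]=\lim p/\varepsilon_j.$$
The unit vector $e$ is arbitrary. Hence $\mathcal S$ has dimension $d$, and both maps above are bijective. This proves existence and uniqueness of $\psi_U$.

The matrix $\mathsf Z$ is positive definite by (24), and symmetric by (22) and (23). The limit just constructed has $U=M\mathsf Z^{-1}e$, which proves Theorem 1(a).

Finally put $\chi'=\chi-Dv$. By (11),
$$\mathsf AU=|B|U+D\mathsf ZU+[\chi'\psi_U].$$
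This gives the formula for Maxwellian obstacles. In general, write $\psi_U=(u-J)+J+U\cdot v$ on $\Gamma$. The last two terms do not contribute to $[\chi'\psi_U]$, by $\langle v_i,\chi'_j\rangle=0$ and by (1). Using (24),
$$|U\cdot[\chi'\psi_U]|\le\|U\cdot\chi'\|_-\,(2U\cdot\mathsf ZU)^{1/2}\le\frac D2\,U\cdot\mathsf ZU+\theta|\Gamma||U|^2.$$
This proves (6). ∎

### 4.6 Identification of the Tail

Let $\beta=(d+2)/2$ and $t_j\to\infty$. Consider
$$t_j^\beta\,(h,V,g,\ell)(t_j+t).$$
By Proposition 3, a subsequence converges weakly on bounded time intervals. The velocities converge locally uniformly, by (5). The limit $(h_*,V_*,g_*,\ell_*)$ solves the linear system for all $t\in\mathbb R$ and satisfies (13). Its quantities $b_j$ and $E_j$, now indexed by $j\in\mathbb Z$, are bounded.

To find $\ell_*$, split the time integral in (12) at $\tau=t_j/2$.

For $\tau>t_j/2$, the rescaled $s$ is uniformly bounded in $L^2$ on unit intervals, and $\kappa_1$ is integrable. So this part converges to the function $\ell_{\rm new}$ given by (12) for $h_*$, with $X\equiv0$ and lower limit $-\infty$.

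For $\tau<t_j/2$, insert
$$e^{i\xi\cdot y}\varphi_\xi=1+i\xi\cdot(y-\chi)+O(|\xi|^2).$$
After rescaling, the three terms behave as follows.

- The first gives a function of $t$ alone. It is bounded, by the argument for the second bound in Lemma 4. Differentiation in $t$ produces a factor $O(|\xi|^2+|\xi||V|)$, so its derivative tends to zero. Along a subsequence it converges to a constant $c_*$.
- The second converges to $G\cdot(y-\chi)$ with $G=c_Dp$. This follows from (11), dominated convergence after the substitution $\xi\mapsto t_j^{-1/2}\xi$, and the identity $(2\pi)^{-d}\int\xi\otimes\xi\,e^{-D|\xi|^2}d\xi=c_D\,\mathrm{Id}$.
- The third is $O(t_j^{-1/2})$.

Thus
$$h_*=c_*+G\cdot(y-\chi)+\ell_{\rm new}+g_*.\tag{25}$$

We claim that the limit is stationary. Consider its difference with any of its time translates. The first two terms of (25) cancel. So (20) and (21) apply to the difference with $j_0\to-\infty$, and without their first terms. They give
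$$\sup_jb_j\le C\delta^{3/4}\sup_jb_j\le\tfrac12\sup_jb_j.$$
Hence the boundary values of the difference vanish, and then so do its $\ell$ and its $E$. This proves the claim.

Therefore $V_*$ is a constant $U$, and $[vh_*]=0$ by Newton's equation. The function $\ell_{\rm new}$ has amplitude $O(|\sigma/\lambda|)=O(1/|\xi|)$. The function $c_*+G\cdot(y-\chi)$ solves $v\cdot\nabla h=\mathcal Lh$. So $\ell_{\rm new}+g_*$ is a decaying solution of the same equation.

For any $U'$, identities (22) and (23) now give
$$U\cdot\mathsf ZU'-U'\cdot[vh_*]=[h_*\check\psi_{U'}]=-\big[(c_*+G\cdot(y+\chi))\psi_{U'}\big]=-G\cdot\mathsf AU'.\tag{26}$$
Here we used that $\chi$ is odd and $[\psi_{U'}]=0$. Hence $U=-\mathsf Z^{-1}\mathsf A^TG$. This value does not depend on the subsequence, which proves (7).

For Maxwellian obstacles, (5) and (11) give $q=|B|V-DMV'$. Integration yields $p=|B|X_\infty+DMV_0$. For a plate, $\mathsf A=D\mathsf Z$, and (7) becomes (8). The proof of Theorem 1 is complete. ∎

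## 5 Discussion

The proof shows what the gas remembers. While it slows down, the body piles up molecules in front and leaves a deficit behind. Scattering randomizes their velocities but cannot remove this dipole, whose moment is $p$. The dipole spreads by diffusion and leaves a density gradient $c_Dp\,t^{-(d+2)/2}$ at the body. The gas flows back down this gradient and carries the body with it.

In the special Lorentz gas, the obstacles absorb the excess and refill the deficit. The exponential decay in [13, 14] thus relies on the failure of mass conservation; randomizing the velocities is not enough.

The problem computed in [14] has a linear restoring force. For $\gamma>0$, replace (5) by
$$MV'=-\gamma X-[vh],\qquad X(0)=X_0,\quad V(0)=V_0.\tag{27}$$

**Theorem 2.** *For all $X_0$ and $V_0$, the system (2), (4), (27) has a global solution. Every global solution satisfies*
$$\lim_{t\to\infty}t^{(d+2)/2}X(t)=-\frac{c_D}\gamma\,\mathsf A^Tp,\qquad p=\int_0^\infty[(y+\chi)h]\,dt .$$
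*As the data tend to zero, $p=-\mathsf AX_0+o(|X_0|+|V_0|)$.*

So, if $\mathsf A$ is invertible, a pendulum released from rest at a small displacement eventually stops oscillating and creeps toward its equilibrium algebraically. The proof is in Appendix B.

Several questions remain. We have not proved that the coefficient in (7) is nonzero for every kernel, body and initial velocity; Theorem 1(b) and Remark 1 list the cases that are covered. Motionless obstacles conserve the speed of each molecule, so they violate (K2) and are not treated. Specular reflection needs an additional control of large velocities. For $d=1$ the body separates the gas into two parts, and the contraction in Section 4.4 fails.

## Appendix A: Existence of Solutions

First let $V$ be a given continuous function on $[t_0,t_1]$ with $|V|\le V_{\max}$. Let $h(t_0)\ge-1$ be in $L^2$.

Given $J\in L^2([t_0,t_1]\times\Gamma)$, the first condition in (3) prescribes $h$ for $w\cdot n>0$. Solve the equation in (2) along free paths, with $K$ as a bounded perturbation, and set
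$$\tilde J=\sqrt{2\pi}\int_{w\cdot n<0}|w\cdot n|(1+h)\mu\,dv-1.$$
The solutions of (3) are the fixed points of the affine map $J\mapsto\tilde J$. This map preserves the condition $J\ge-1$, which implies $h\ge-1$.

Consider the difference of two inputs, extended by zero to earlier times. Take time integrals with the weight $e^{-2\Lambda t}$. Green's formula gives
$$2\Lambda\int\|h\|^2+\int\|h\|_-^2\le C\int\|J\|_{L^2(\Gamma)}^2,$$
where $C$ depends on $V_{\max}$. Split the integral defining $\tilde J$ into $N_-$ and its complement. Lemma 3 and the Cauchy–Schwarz inequality give
$$\int\|\tilde J\|_{L^2(\Gamma)}^2\le\eta(\varepsilon)\int\|h\|_-^2+C_{\varepsilon,\tau}\int\|h\|^2,$$
with $\eta(\varepsilon)\to0$ as $\varepsilon\to0$. Choose $\varepsilon$ small, depending only on $V_{\max}$, and then $\Lambda$ large. The map is then a contraction.

So there is a unique $h$, and
$$\sup\|h\|^2+\int\big(\|h\|_\nu^2+\|h\|_\Gamma^2\big)\le C\big(1+\|h(t_0)\|^2\big).\tag{28}$$
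The constant depends only on $t_1-t_0$, on $V_{\max}$, and on a time $\tau$ over which $V$ oscillates by at most $\varepsilon/2$.

Now consider the closed convex set of continuous $V$ with the prescribed value at $t_0$ and with $|V-V(t_0)|\le\varepsilon/4$. Map $V$ to
$$V(t_0)-M^{-1}\int_{t_0}^t[vh].$$
By (28), the image is bounded in $H^1$. It lies in the same set if $t_1-t_0\le c(1+\|h(t_0)\|)^{-2}$. The map is continuous for uniform convergence, by weak compactness and the uniqueness of $h$. Schauder's theorem gives a local solution.

On any interval of existence, Proposition 1 bounds $V$ and its modulus of continuity. Then (28) bounds $\|h\|$ on finite intervals. The construction can therefore be continued for all time. ∎

## Appendix B: Proof of Theorem 2

Add $\frac\gamma2|X|^2$ to the entropy and to $E$. Then (9) holds with the corresponding initial value, and (16) is unchanged. In particular $X$ and $V$ are bounded, so Proposition 1 and Appendix A apply with this bound in place of $|V_0|$.

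Step 4 of Proposition 2 also needs a bound on $\int_I|X|^2$. Integrate (27) against a bump function supported in $I$. This bounds an average of $X$ by $C\bar s$. The oscillation of $X$ on $I$ is at most $\bar s$. Hence $\int_I|X|^2\le C\bar s^2$, and (14) follows as before.

Proposition 3 then holds with $|X(t)|$ added to $\mathcal N(t)$. In its second assertion, $|V_0|$ is replaced by $|X_0|+|V_0|$, assumed small enough.

In Section 4.6, rescale $X$ together with $V$. The limit is again stationary, so $X_*$ is constant and $U=0$. Equation (26) gives $[vh_*]=\mathsf A^TG$, and (27) gives $\gamma X_*=-[vh_*]$. This is the stated limit.

Finally, $\int_0^\infty V\,dt=-X_0$. Divide the time-integrated solution by $|X_0|+|V_0|$, and let the data tend to zero as in Section 4.5. Every limit is $\psi_U$ with $U=-\lim X_0/(|X_0|+|V_0|)$. This gives the expansion of $p$. ∎
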